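\documentclass[reqno,11pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\cT}{{\mathcal{T}}}
\newcommand{\sE}{{\mathsf{E}}}
\newcommand{\bp}{{\mathbf{p}}}
\newcommand{\e}{{\epsilon}}
\newcommand{\vk}{{\varkappa}}
\newcommand{\vp}{{\varphi}}
\newcommand{\z}{{\zeta}}

\allowdisplaybreaks \numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Absence of decaying solutions]{Absence of decaying solutions for Jacobi matrices generated by iterations of expanding polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Jacobi matrix, point spectrum, limit periodic operator, hull, Julia set, gap labelling}
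\subjclass{47B36, 42C05, 37H15, 37F15}

\begin{document}

\begin{abstract}
We study the hull of the Jacobi matrix of the equilibrium measure on the real Julia set of an expanding polynomial, such as $z^2-\lambda$ with $\lambda>2$. For $\lambda>3$, Eichinger, Luki\'c and Yuditskii showed that no element of the hull has an eigenvector in $\ell^2(\bbZ)$. We prove a maximum principle at infinity: at every energy in the spectrum, the supremum of a solution over a half-line is at most a fixed multiple of its upper limit. Hence no element of the hull has an eigenvector in $c_0(\bbZ)$, or in $\ell^p(\bbZ)$ for any $p<\infty$, and changing a boundary condition never creates an embedded eigenvalue. The range of $p$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

All elements of the hull of an almost periodic Jacobi matrix
\[
(Ju)_n=a_nu_{n-1}+b_nu_n+a_{n+1}u_{n+1}
\]
have the same spectrum and the same absolutely continuous spectrum \cite{LS}. Eigenvalues are less rigid. The supercritical Almost Mathieu operator with Diophantine frequency has pure point spectrum for almost every phase \cite{J99}, and no eigenvalues for a generic phase \cite{JS}. Theorems which exclude eigenvalues for every phase, such as Jitomirskaya's theorem on the critical Almost Mathieu operator \cite{J21}, therefore rely on the structure of a particular model.

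Such a theorem can be strengthened in two ways. One can exclude all solutions which tend to zero, however slowly, and one can require decay in one direction only. The second strengthening is what controls boundary conditions and local perturbations. The classical tool against slow decay is Gordon's lemma \cite{Go}, which needs extremely accurate periodic approximations. We obtain both strengthenings for Jacobi matrices generated by polynomial iterations \cite{BBM,BGH82,BGH85,BGVY,PVY}, where the error of periodic approximation is only a power of the period.

Let $T$ be a real monic polynomial of degree $d\ge2$ whose Julia set $\sE$ is real. We assume throughout that $T$ is \emph{expanding}, that is, $\sE$ contains no critical point. The basic example is
\[
T(z)=z^2-\lambda,\qquad\lambda>2.
\]
(Monicity is no restriction: one can rescale, after passing to $T\circ T$ if necessary.) The set $\sE$ is a Cantor set of zero Lebesgue measure. The orthonormal polynomials of its equilibrium measure $\mu$ satisfy
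\[
zp_n(z)=a_np_{n-1}(z)+b_np_n(z)+a_{n+1}p_{n+1}(z),\qquad a_0=0,
\]
and we denote the corresponding half-line Jacobi matrix by $J_+$. Its coefficients extend to continuous functions on the $d$-adic integers $\bbZ_d$. This limit periodicity is known for $\lambda>3$ \cite{BBM} and for sufficiently hyperbolic $T$ \cite{PVY}; for the general problem see \cite{BGVY,EKLY}. We do not assume it, since it follows from an estimate that we need in any case (Lemma~\ref{l:contr}). The hull consists of the matrices $J_\vk$, $\vk\in\bbZ_d$, with coefficients $(a_{\vk+n},b_{\vk+n})_{n\in\bbZ}$, and $a_\vk$ vanishes only at $\vk=0$. The eigenvalue equation for $J_\vk$ is
\begin{equation}\label{eq:ev}
a_{\vk+n}u_{n-1}+b_{\vk+n}u_n+a_{\vk+n+1}u_{n+1}=xu_n.
\end{equation}

For quadratic $T$, Sodin and Yuditskii \cite{SY} proved that $J_0$ has no eigenvalues. Eichinger, Luki\'c and Yuditskii \cite{ELY} proved that for $\lambda>3$ no $J_\vk$ has an eigenvalue on $\ell^2(\bbZ)$. Their theorem is the closest predecessor of ours. Our main result is the following.

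\begin{theorem}\label{mt}
There is a constant $C$, depending only on $T$, such that the following holds for all $\vk\in\bbZ_d$ and $x\in\sE$. If $u$ satisfies \eqref{eq:ev} for $n\ge1$ and $\vk\notin\{-1,-2,\dots\}$, then
\[
\sup_{n\ge0}|u_n|\le C\limsup_{n\to+\infty}|u_n|.
\]
If $u$ satisfies \eqref{eq:ev} for $n\le-1$ and $\vk\notin\{0,1,2,\dots\}$, then
\[
\sup_{n\le0}|u_n|\le C\limsup_{n\to-\infty}|u_n|.
\]
\end{theorem}

The conditions on $\vk$ say only that the half-line is not cut by the zero coefficient $a_0$. For $\vk\notin\bbZ$ the theorem shows, in particular, that a solution bounded on one half-line is bounded on the whole line.

\begin{corollary}\label{c:main}
Let $\vk\in\bbZ_d$.
\begin{itemize}
\item[(a)] $J_\vk$ has no eigenvalues on $c_0(\bbZ)$, and hence none on $\ell^p(\bbZ)$ for $p<\infty$. On $\ell^2(\bbZ)$ its spectrum is purely singular continuous.
\item[(b)] Let $J$ be a half-line or whole-line Jacobi matrix with positive off-diagonal entries, whose coefficients agree with those of $J_\vk$ for all large $n$, or for all large $-n$. Then $J$ has no eigenvalue in $\sE$ on $c_0$, and hence none on $\ell^2$.
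\end{itemize}
\end{corollary}

One cannot replace $c_0$ by $\ell^\infty$, nor the upper limit by an average.

\begin{proposition}\label{p:sharp}\hfill
\begin{itemize}
\item[(a)] Every $x\in\sE$ is an eigenvalue of some $J_\vk$ on $\ell^\infty(\bbZ)$.
\item[(b)] Let $T(z)=z^2-\lambda$, $\lambda>2$, and let $x$ be its negative fixed point. Then $J_0u=xu$ has a nonzero solution with $\frac1L\sum_{|n|\le L}|u_n|^2=O(L^{-\eta})$ for some $\eta>0$.
\end{itemize}
\end{proposition}

By (b), the sites at which a solution fails to be small can have density zero, so we cannot work with mean squares. Our main tool is a $2\times2$ cocycle which reconstructs a solution from its values on $d^k\bbZ$. It is a version of the matrix weights in \cite{ELY}, but we maximize its products over sites instead of averaging them over energies. We show that on every block of length $d^k$, every solution attains the largest possible amplification, up to a constant factor (Theorem~\ref{t:block}). Estimates of this kind underlie the theory of extremal norms, where they are obtained from irreducibility and fiber bunching \cite{BG}. We assume no bunching. Irreducibility comes from a gap labelling argument in the spirit of \cite{JM}, and bunching is replaced by a choice of good times of the type used in \cite{KM}.

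The constant in Theorem~\ref{mt} is found by compactness and is not effective. We do not know whether the theorem extends to real Julia sets which contain a critical point; the cocycle then has poles on $\sE$.

\medskip
\noindent\textbf{Structure of the paper:} Section 2 constructs the hull and the cocycle and states the block estimate. Section 3 proves this estimate at certain record times. In Section 4 we extend it to all times and deduce the results above.

\section{Hull $\{J_\vk\}$ and the renormalization cocycle}

Positive constants $c,C$ depend only on $T$ unless we say otherwise, and $\bbZ_+=\{0,1,\dots\}$. The shift $\sigma$ on $\bbZ_d$ is given by $\sigma(dm+r)=m$ for $0\le r<d$.

\subsection{Background: renormalization of orthogonal polynomials}

Let $I=[\alpha,\beta]$ be the convex hull of $\sE$ and put $|w|_I=\operatorname{dist}(w,I)$. The following facts are standard; see \cite{BGH82,PVY}. The critical points $\z$ of $T$ are simple and lie in $I$, and the critical values lie in $\bbR\setminus I$. We have $T(\beta)=\beta$, while $T(\alpha)=\alpha$ for odd $d$ and $T(\alpha)=\beta$ for even $d$. The preimage of $I$ under $T^{\circ k}$ consists of $d^k$ disjoint subintervals of $I$, which we call \emph{$k$-bands}. Each is mapped bijectively onto $I$, has $\mu$-measure $d^{-k}$, and has endpoints in $\sE=\operatorname{supp}\mu$. Moreover,
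\begin{equation}\label{eq:bal}
\int f\,d\mu=\int\frac1d\sum_{T(y)=x}f(y)\,d\mu(x).
\end{equation}
Part (b) of the next lemma is a uniform version of the lower bound for multipliers in \cite{EL}.

\begin{lemma}\label{l:exp}
There are $q<1<\Lambda$ such that
\begin{itemize}
\item[(a)] $|T'(w)|\ge d/q$ and $|T(w)|_I\ge d|w|_I$ for $w\in\bbR\setminus I$;
\item[(b)] $|(T^{\circ k})'(x)|\ge c(\Lambda d)^k$ for $x\in\sE$ and $k\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $e$ be an endpoint of $I$, and let $e'$ be the endpoint different from $T(e)$. Then $|T'(e)|=|I|\sum_{T(y)=e'}|e-y|^{-1}>d$. As $w$ moves away from $I$, $|T'(w)|$ increases and $T(w)$ moves away from $I$.

(b) Choose $\delta>0$ so that $I'=\{|w|_I\le\delta\}$ contains no critical value, and let $h$ be the equilibrium density of $I'$. The set $T^{-1}(I')$ has equilibrium density $|T'|\,(h\circ T)/d$. By (a), it is contained in $I''=\{|w|_I\le\delta/d\}$, so on $T^{-1}(I')$ this density dominates the equilibrium density of $I''$. On $I$ the latter is at least $\Lambda h$ for some $\Lambda>1$. Thus $|T'|\,(h\circ T)\ge\Lambda d\,h$ on $\sE$. Now iterate, using that $h$ is bounded above and below on $I$.
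\end{proof}

Let $B_n$ be the restriction of $J_+$ to the sites $dn+1,\dots,dn+d-1$. In this subsection a \emph{solution at $z$} is a sequence $(u_n)_{n\ge0}$ which satisfies the recurrence for $p_n(z)$ for all $n\ge1$. The following identities are known \cite{BGH82,BGH85,PVY}; we recall the proof.

\begin{lemma}\label{l:ren}
For $n\in\bbZ_+$,
\[
p_{dn}=p_n\circ T,\quad a_1\cdots a_{dn}=a_1\cdots a_n,\quad b_{dn}=b_0,\quad\det(z-B_n)=\frac{T'(z)}d.
\]
If $u$ is a solution at $z$, then $v_n=u_{dn}$ is a solution at $T(z)$.
\end{lemma}

\begin{proof}
Averaging a polynomial of degree less than $dn$ over $T^{-1}(x)$ gives a polynomial of degree less than $n$, and averaging $y$ gives a constant. So \eqref{eq:bal} implies the first three identities. For $z\notin\bbR$ put $\hat p_n(z)=\int p_n(t)(z-t)^{-1}d\mu(t)$. By \eqref{eq:bal}, $\hat p_{dn}(z)=\frac1dT'(z)\hat p_n(T(z))$. The solutions $p,\hat p$ have Wronskian $a_{n+1}(p_{n+1}\hat p_n-p_n\hat p_{n+1})=1$, so they form a basis. This proves the last claim for nonreal $z$, and by continuity for all $z$. Finally, $p_{dn+d}\hat p_{dn}-p_{dn}\hat p_{dn+d}$ equals $\det(z-B_n)/(a_{dn+1}\cdots a_{dn+d})$ by the recurrence, and it equals $T'(z)/(d\,a_{n+1})$ by the identities just proved.
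\end{proof}

For a solution $u$ put $U_n=(u_n,a_{n+1}u_{n+1})^\top$, so that
\[
U_n=A(n,z)U_{n-1},\qquad A(n,z)=\frac1{a_n}\begin{pmatrix}0&1\\-a_n^2&z-b_n\end{pmatrix}.
\]
For $u_n=p_n(z)$ we denote this vector by $\bp_n(z)$. Its slope $s_n=a_{n+1}p_{n+1}/p_n$ satisfies
\begin{equation}\label{eq:ric}
s_0(z)=z-b_0,\qquad s_n(z)=z-b_n-\frac{a_n^2}{s_{n-1}(z)}.
\end{equation}
The function $1/s_n$ is a diagonal resolvent entry of the restriction of $J_+$ to $[0,n]$. Hence it equals $\int(z-t)^{-1}d\tau_n(t)$ for a probability measure $\tau_n$ on $(\alpha,\beta)$, and so
\begin{equation}\label{eq:sb}
w-s_n(w)\in I,\qquad|w|_I\le|s_n(w)|\le|w|_I+|I|\qquad(w\in\bbR\setminus(\alpha,\beta)).
\end{equation}

If $T'(z)\neq0$, a solution is recovered from its values on $d\bbZ_+$ by
\begin{equation}\label{eq:int}
(u_{dn+r})_{r=1}^{d-1}=(z-B_n)^{-1}\bigl(a_{dn+1}u_{dn}e_{dn+1}+a_{dn+d}u_{dn+d}e_{dn+d-1}\bigr),
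\end{equation}
where $e_n$ is the standard basis. Write
\[
g_n(z)=a_{dn+1}^2\langle(z-B_n)^{-1}e_{dn+1},e_{dn+1}\rangle=\sum_\z\frac{\omega_{n,\z}}{z-\z}.
\]
With $V_n=(v_n,a_{n+1}v_{n+1})^\top$, Lemma~\ref{l:ren} and \eqref{eq:int} give
\begin{equation}\label{eq:UV}
U_n=P(n,z)V_{\sigma n},
\end{equation}
where, for $1\le r<d$,
\begin{equation}\label{eq:P}
\begin{aligned}
P(dn,z)&=\begin{pmatrix}1&0\\g_n(z)&d/T'(z)\end{pmatrix},\\
P(dn+r,z)&=A(dn+r,z)P(dn+r-1,z).
\end{aligned}
\end{equation}
In particular $\det P(n,z)=d/T'(z)$. Applying \eqref{eq:UV} to $\bp$, we get
\begin{equation}\label{eq:sren}
s_{dn}(z)=g_n(z)+\frac{d\,s_n(T(z))}{T'(z)},\qquad\omega_{n,\z}=\frac{d\,|s_n(T(\z))|}{|T''(\z)|}.
\end{equation}
The second formula holds because $p_{dn}(\z)=p_n(T(\z))\ne0$, so that $s_{dn}$ has no pole at $\z$.

By \eqref{eq:sb}, the vectors $\omega_n=(\omega_{n,\z})_\z$ stay in a compact subset of $(0,\infty)^{d-1}$. The numbers $a_{dn+r},b_{dn+r}$, $1\le r<d$, are the mass and recurrence data of the measure $\sum_\z\omega_{n,\z}\delta_\z$. They are therefore Lipschitz functions of $\omega_n$, and $a_{dn+r}\ge c$. For $0\le r<d$, the matrix $P(dn+r,x)$ is also Lipschitz in $\omega_n$, uniformly in $x\in\sE$.

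\subsection{Dependence on the phase}

Put $\delta_0=\min_\z|T(\z)|_I$ and $W=\{w\in\bbR:|w|_I\ge\delta_0\}$, so that $T(W)\subset W$. Define
\[
D(n,n')=\sup_{w\in W}|s_n(w)-s_{n'}(w)|\le|I|.
\]
As in \cite{PVY}, we compare coefficients by means of an extremal property of orthogonal polynomials.

\begin{lemma}\label{l:contr}
There is $\theta<1$ such that for $n,n',k\in\bbZ_+$ and $0\le r<d^k$,
\[
D(d^kn+r,d^kn'+r)\le C\theta^kD(n,n').
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a variational formula.} Let $\Phi_n(w)=(a_1\cdots a_n)^2|s_n(w)|$. We claim that for $w\in W$ and $0\le r<d$,
\begin{equation}\label{eq:var}
\Phi_{dn+r}(w)=\min_Q\Bigl\{\frac{d\,\Phi_n(T(w))}{|T'(w)|}Q(w)^2+\sum_\z\frac{d\,\Phi_n(T(\z))}{|T''(\z)||w-\z|}Q(\z)^2\Bigr\},
\end{equation}
where $Q$ runs over real monic polynomials of degree $r$. Consider the quadratic form
\[
\mathcal Q=s_{dn}(w)v_0^2+\sum_{i=1}^r\bigl((w-b_{dn+i})v_i^2-2a_{dn+i}v_{i-1}v_i\bigr).
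\]
By \eqref{eq:ric},
\[
\mathcal Q=s_{dn+r}(w)v_r^2+\sum_{i=1}^rs_{dn+i-1}(w)\Bigl(v_{i-1}-\frac{a_{dn+i}v_i}{s_{dn+i-1}(w)}\Bigr)^2.
\]
Let $\phi_i$ be the orthonormal polynomials of $\sum_\z\omega_{n,\z}\delta_\z$, and put
\[
Q(y)=v_0+(y-w)\sum_{i=1}^rv_i\phi_{i-1}(y).
\]
The spectral representation of $B_n$ and \eqref{eq:sren} give
\[
\mathcal Q=\frac{d\,s_n(T(w))}{T'(w)}Q(w)^2+\sum_\z\frac{\omega_{n,\z}}{w-\z}Q(\z)^2.
\]
In both expansions every coefficient has the sign of $w-\beta$. The polynomial $Q$ is monic of degree $r$ exactly when $v_r=a_{dn+1}\cdots a_{dn+r}$. Minimizing $|\mathcal Q|$ under this constraint proves \eqref{eq:var}. It also shows that at the minimum, the share of the first term in \eqref{eq:var} is
\begin{equation}\label{eq:share}
\frac{d\,s_n(T(w))}{T'(w)s_{dn+r}(w)}\prod_{i=1}^r\frac{a_{dn+i}^2}{s_{dn+i-1}(w)^2}\asymp|w|_I^{-2r},
\end{equation}
uniformly in $n$ and $w\in W$.

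\emph{Step 2: a Markov chain.} Now let $0\le r<d^k$. For $0\le j\le k$ put $n_j=d^jn+\sigma^{k-j}r$, define $n_j'$ in the same way, and set
\[
D_j=D(n_j,n_j'),\qquad\rho_j=\frac{\Phi_{n_j'}}{\Phi_{n_j}},\qquad O_j=\log\frac{\sup_W\rho_j}{\inf_W\rho_j}.
\]
The function $\rho_j$ has a limit at infinity, and by \eqref{eq:sb}
\begin{equation}\label{eq:inf}
\Bigl|\log\frac{\rho_j(w)}{\rho_j(\infty)}\Bigr|=\Bigl|\log\frac{s_{n_j'}(w)}{s_{n_j}(w)}\Bigr|\le\min\Bigl\{O_j,\frac{D_j}{|w|_I}\Bigr\}.
\end{equation}
In particular $O_j\le2D_j/\delta_0\le C$.

Regard the shares of the terms in \eqref{eq:var} for $\Phi_{n_{j+1}}(w)$ as probabilities of jumping from $w$ to $T(w)$ and to the critical values $T(\z)$. This defines a Markov operator $\pi_j$ on $W$. Similarly $n'_{j+1}$ defines $\pi_j'$. Using the minimizer of each problem as a test polynomial in the other, we obtain
\begin{equation}\label{eq:markov}
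\rho_{j+1}\le\pi_j\rho_j,\qquad\rho_{j+1}^{-1}\le\pi_j'\rho_j^{-1}.
\end{equation}
Thus $O_{j+1}\le O_j$, whichever digit is appended. Next,
\begin{equation}\label{eq:Dj}
D_{j+1}\le qD_j+C_1O_j.
\end{equation}
Indeed, $|\omega_{n_j'}-\omega_{n_j}|\le CO_j$ by \eqref{eq:sren} and \eqref{eq:inf}. If the last digit of $n_{j+1}$ is zero, \eqref{eq:Dj} follows from \eqref{eq:sren} and Lemma~\ref{l:exp}(a). Otherwise use \eqref{eq:ric} at $n_{j+1}$ and at $n_{j+1}'$. The coefficients $a,b$ there differ by at most $CO_j$. So do $1/s_{n_{j+1}-1}$ and $1/s_{n'_{j+1}-1}$, by \eqref{eq:inf} and the monotonicity of $O$, applied with the digit lowered by one.

\emph{Step 3: contraction.} Put $\eta=(1-q)/(2C_1)$ and $Z_j=\max\{O_j,\eta D_j\}$. By \eqref{eq:Dj}, $\eta D_{j+1}\le\frac{1+q}2Z_j$, so $Z_j$ is nonincreasing. Let $W_1=\{|w|_I\ge8/\eta\}\cap W$, and fix $l\ge1$ with $d^l\delta_0\ge8/\eta$. By Lemma~\ref{l:exp}(a), $T^{\circ l}(W)\subset W_1$.

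Let $j\ge2l$. We claim that there is $i\in\{j-l,j-2l\}$ such that each of the two chains, started at any point at time $j$ and run down to time $i$, ends in $W_1$ with probability at least $c$. If the first $l$ digits met are zero, take $i=j-l$; by \eqref{eq:share}, each jump $w\mapsto T(w)$ has probability at least $c$. Otherwise take $i=j-2l$. At a nonzero digit, \eqref{eq:share} shows that the chain lands in a fixed bounded set with probability at least $c$: from large $w$ it most likely jumps to a critical value, and from the remaining $w$ all jumps are bounded. From there it follows $w\mapsto T(w)$ for the remaining steps with probability at least $c$, and there are between $l$ and $2l$ of these steps. This proves the claim.

If $O_i\le Z_i/2$, then $O_j\le Z_i/2$. Otherwise either $\sup\rho_i\ge e^{Z_i/4}\rho_i(\infty)$ or $\inf\rho_i\le e^{-Z_i/4}\rho_i(\infty)$. In the first case, \eqref{eq:inf} gives $\rho_i\le e^{-Z_i/8}\sup\rho_i$ on $W_1$, so \eqref{eq:markov} yields
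\[
\sup\rho_j\le(1-c+ce^{-Z_i/8})\sup\rho_i,\qquad\inf\rho_j\ge\inf\rho_i.
\]
The second case is symmetric. Since $Z_i\le C$, we get $O_j\le(1-c')Z_i$ with $c'>0$. Hence $Z_j\le\theta_1Z_{j-2l}$ for a fixed $\theta_1<1$. As $Z_0\le CD_0$, the lemma follows.
\end{proof}

If $n\ge1$ and $d\mid n$, then $b_n=b_0$, and \eqref{eq:ric} gives
\begin{equation}\label{eq:weak}
s_0-s_n=\frac{a_n^2}{s_{n-1}},\qquad D(n,0)\asymp a_n^2.
\end{equation}
By Lemma~\ref{l:contr}, the function $n\mapsto s_n|_W$ is uniformly continuous in the $d$-adic metric. By \eqref{eq:sren} and \eqref{eq:weak}, so are $a_n$, $b_n$ and $P(n,\cdot)|_\sE$. We extend all of these, and $D$, to $\bbZ_d$ by continuity. Since $a_{dn-d+1}\cdots a_{dn}=a_n$, we have $a_{dn}\ge ca_n$. Hence $a_n\ge c^k$ when $d^k\nmid n$, and $a_n$ vanishes only at $n=0$. For $m,m'\in\bbZ_d$, $k\ge1$, $0\le r<d^k$ and $x\in\sE$,
\begin{equation}\label{eq:hol}
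\|P(d^km+r,x)-P(d^km'+r,x)\|\le C\theta^kD(m,m').
\end{equation}

\subsection{The cocycle and the block estimate}

On $X=\bbZ_d\times\sE$ let $\cF(n,x)=(\sigma n,T(x))$ and
\[
P_k=P\cdot(P\circ\cF)\cdots(P\circ\cF^{k-1}).
\]
Fix $\Gamma\ge1$ with $\|P^{\pm1}\|\le\Gamma$ on $X$. By Lemma~\ref{l:exp}(b),
\begin{equation}\label{eq:det}
|\det P_k|\le C\Lambda^{-k}.
\end{equation}
Iterating \eqref{eq:UV} for all solutions, and then using continuity in $n$, we obtain
\begin{equation}\label{eq:comp}
P_k(n,x)=A(n,x)P_k(n-1,x)\qquad\text{if }d^k\nmid n.
\end{equation}

A \emph{$k$-block} is a set $\{d^km+r:0\le r<d^k\}$ with $m\in\bbZ_d$. A \emph{solution on the block} is a family of vectors with $U_n=A(n,x)U_{n-1}$ for $n=d^km+r$, $1\le r<d^k$. By \eqref{eq:comp}, these are exactly the families $U_n=P_k(n,x)V$. The largest and the smallest amplification are
\[
M_k(x)=\max_{n\in\bbZ_d}\|P_k(n,x)\|,\qquad N_k(x)=\min_{\substack{m\in\bbZ_d\\V\in\bbR^2,\ |V|=1}}\ \max_{0\le r<d^k}|P_k(d^km+r,x)V|.
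\]
Both functions are continuous, $N_k\le M_k$, and
\[
M_{k+l}\le M_k\cdot(M_l\circ T^{\circ k}),\qquad N_{k+l}\ge N_k\cdot(N_l\circ T^{\circ k}).
\]
By \eqref{eq:P}, for a unit vector $V$,
\begin{equation}\label{eq:first}
\text{$P(dm,x)V$ or $P(dm+1,x)V$ has first entry of modulus at least $c$.}
\end{equation}
Zero digits preserve the first entry of a vector. Therefore
\begin{equation}\label{eq:low}
M_k\ge1,\qquad N_k\ge c.
\end{equation}

\begin{theorem}\label{t:block}
There is $C$ such that $M_k(x)\le CN_k(x)$ for all $k\ge0$ and $x\in\sE$.
\end{theorem}

\section{Block estimate: record times}

Fix $\e>0$ with $e^{2\e}<\min\{\Lambda,1/\theta\}$.

\begin{definition}
A \emph{gauge} is a continuous function $f\ge0$ on $X$ whose Birkhoff sums $S_k=\sum_{j<k}f\circ\cF^j$ satisfy $\|P_k\|\le Ke^{S_k}$ on $X$ for all $k$, with some constant $K\ge1$. Put $\vp_k=\log\|P_k\|-S_k$. We call $k$ an \emph{$\eta$-record} of $(n,x)$ if
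\[
\vp_j(n,x)+\eta j\le\vp_k(n,x)+\eta k\qquad\text{for }0\le j\le k.
\]
\end{definition}

In this section the gauge is fixed, and constants may depend on it. Submultiplicativity gives
\begin{equation}\label{eq:mono}
\vp_k\le\vp_j+\log K\qquad(j\le k).
\end{equation}

\subsection{Stability of products}

At a record time, the product is stable under a change of the block.

\begin{lemma}\label{l:stab}
Let $k$ be a $2\e$-record of $(n,x)$, where $n=d^km_*+r$, $0\le r<d^k$. Put
\[
G(m)=\frac{P_k(d^km+r,x)}{\|P_k(n,x)\|},\qquad m\in\bbZ_d.
\]
Then $\|G(m)\|\ge c$ and $\|G(m)-G(m')\|\le CD(m,m')$ for all $m,m'$.
\end{lemma}

\begin{proof}
We evaluate $P_j$ and $S_j$ at $(n,x)$. Let $Q_j(m)=P(\cF^j(d^km+r,x))$ and $Q_{i,j}=Q_i\cdots Q_{j-1}$. By \eqref{eq:hol},
\[
\|Q_j(m)-Q_j(m')\|\le C\theta^{k-j}D(m,m')\qquad(0\le j<k).
\]
Expand $Q_{i,j}(m)$ in the differences $Q_l(m)-Q_l(m_*)$ and use $f\ge0$. This gives
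\[
\|Q_{i,j}(m)\|\le Ke^{S_j-S_i}\prod_{l=i}^{j-1}(1+CK\theta^{k-l})\le Ce^{S_j-S_i}.
\]
Suppose that $m'$ satisfies
\begin{equation}\label{eq:dag}
\|Q_{0,i}(m')\|\le C'e^{S_i-S_k+2\e(k-i)}\|P_k\|\qquad(0\le i\le k).
\end{equation}
Then the identity
\[
Q_{0,j}(m)-Q_{0,j}(m')=\sum_{i<j}Q_{0,i}(m')\bigl(Q_i(m)-Q_i(m')\bigr)Q_{i+1,j}(m)
\]
yields, for $j\le k$,
\begin{equation}\label{eq:tel}
\|Q_{0,j}(m)-Q_{0,j}(m')\|\le CC'(\theta e^{2\e})^{k-j}e^{S_j-S_k}\|P_k\|D(m,m').
\end{equation}
Since $k$ is a record, \eqref{eq:dag} holds for $m'=m_*$ with $C'=1$. By \eqref{eq:tel}, it then holds for every $m'$ with a uniform $C'$. Now \eqref{eq:tel} with $j=k$ is the Lipschitz bound.

By \eqref{eq:mono}, $\|P_j\|\ge K^{-1}e^{S_j-S_k}\|P_k\|$. So \eqref{eq:tel} with $m'=m_*$ gives $\|Q_{0,j}(m)\|\ge\frac12\|P_j\|$ for $j=k-j_0$, where $j_0$ is a large constant. Hence $\|G(m)\|\ge\frac12\Gamma^{-2j_0}$. For $k<j_0$ this bound is trivial.
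\end{proof}

\subsection{Gap Labelling Lemma}

Let $\chi(s,s')$ be the sine of the angle between lines with slopes $s,s'\in\bbR\cup\{\infty\}$. This is the chordal metric. The next lemma says that the direction of $\bp_n(y)$ can be Lipschitz with respect to $D$ only if $y$ is the edge of a band.

\begin{lemma}\label{l:gap}
For every $H$ there are $\delta>0$ and $j\ge1$ with the following property. Let $y\in\sE$ satisfy
\[
\chi(s_n(y),s_{n'}(y))\le HD(n,n')\qquad(n,n'\in\bbZ_+).
\]
Then
\begin{itemize}
\item[(i)] $|s_n(y)|<\delta$ implies $|s_{n+1}(y)|>|I|$;
\item[(ii)] $T^{\circ j}(y)\in\{\alpha,\beta\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $s_n=s_n(y)$ and note that $|y-b_n|\le|I|$. There is $a_*=a_*(H)>0$ such that $a_{n+1}<a_*$ implies $d\mid n+1$ and, by the hypothesis and \eqref{eq:weak},
\[
\frac{a_{n+1}^2}{|s_n|}=|s_0-s_{n+1}|\le C(H)a_{n+1}^2.
\]
In this case $|s_n|\ge1/C(H)$. Choose $\delta<\min\{1/C(H),\ a_*^2/(2|I|),\ |I|\}$. If $|s_n|<\delta$, then $a_{n+1}\ge a_*$, and \eqref{eq:ric} gives (i). It also shows that either $s_n$ and $s_{n+1}$ have opposite signs, or $(s_n,s_{n+1})=(0,\infty)$.

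Put $\nu_n=1$ if $s_n<0$ or $s_n=\infty$, and $\nu_n=0$ otherwise. We have just shown that
\begin{equation}\label{eq:pair}
|s_n|<\delta\quad\Longrightarrow\quad\nu_n+\nu_{n+1}=1.
\end{equation}
By Sturm's theorem, $\sum_{n<L}\nu_n$ counts the zeros of $p_L$ in $(y,\infty)$. The polynomial $p_{d^k}=p_1\circ T^{\circ k}$ has one zero in each $k$-band. Therefore
\begin{equation}\label{eq:ids}
\mu((y,\infty))=\lim_{k\to\infty}d^{-k}\sum_{n<d^k}\nu_n.
\end{equation}

On a residue class modulo $d^j$, the values $s_n$ have chordal diameter at most $CH\theta^j$. Take $j$ large in terms of $H$ and $\delta$. Call a class \emph{small} if it contains an $n$ with $|s_n|<\delta/2$; then $|s_n|<\delta$ on the whole class. By (i), the class following a small class is not small. By \eqref{eq:pair}, these two classes together contribute exactly $d^{-j}$ to \eqref{eq:ids}.

On every remaining class, \eqref{eq:ric} gives
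\[
\delta/2\le|s_n|\le|I|+2\delta^{-1}\sup_m a_m^2.
\]
So $s_n$ has constant sign on this class, which contributes $0$ or $d^{-j}$. We conclude that $\mu((y,\infty))\in d^{-j}\bbZ$.

An interior point of a $j$-band divides it into two parts of positive measure, so $y$ is not such a point. Hence $y$ is an endpoint of a $j$-band, which is (ii).
\end{proof}

\subsection{Lower bound at record times}

\begin{lemma}\label{l:key}
For every gauge there are $l_0\ge1$ and $c>0$ such that
\[
N_{k+l_0}(x)\ge c\|P_k(n,x)\|
\]
whenever $k$ is an $\e$-record of $(n,x)$.
\end{lemma}

\begin{proof}
Otherwise, for each $i\ge1$ there are a point $(n_i,x_i)$ and an $\e$-record $k_i$ of it with
\begin{equation}\label{eq:bad}
N_{k_i+i}(x_i)<\tfrac1i\|P_{k_i}(n_i,x_i)\|.
\end{equation}
By \eqref{eq:low}, $k_i\to\infty$.

\emph{Step 1: passage to a limit.} Let $k$ be an $\e$-record and $l\le k$. If $k'$ maximizes $\vp_j+2\e j$ over $j\le k-l$, then $k'$ is a $2\e$-record. By \eqref{eq:mono},
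\[
\vp_k-\log K+2\e(k-l)\le\vp_{k'}+2\e k'\le\vp_k+\e(k-k')+2\e k'.
\]
Thus $l\le k-k'\le2l+\e^{-1}\log K$. By a diagonal argument we may pass to a subsequence for which there is an infinite set $\cT\subset\bbZ_+$, containing $0$, with the following properties.
\begin{itemize}
\item For each $t\ge0$, the points $\cF^{k_i-t}(n_i,x_i)$ converge to a point $(m_t,y_t)$. In particular, $T(y_{t+1})=y_t$.
\item For each $t\in\cT$, the time $k_i-t$ is a $2\e$-record of $(n_i,x_i)$ for large $i$. The corresponding functions $G_{i,t}$ from Lemma~\ref{l:stab} converge uniformly on $\bbZ_d$ to a function $G_t$.
\end{itemize}
The functions $G_t$ satisfy the bounds of Lemma~\ref{l:stab} uniformly in $t$, and $\|G_t(m_t)\|=1$.

\emph{Step 2: the kernel of $G_t$.} We claim that
\begin{equation}\label{eq:ker}
G_t(r)\bp_r(y_t)=0\qquad(r\in\bbZ_+,\ t\in\cT).
\end{equation}
Choose a block and a unit vector at which the minimum $N_{k_i+i}(x_i)$ is attained. Apply the rightmost factor of $P_{k_i+i}$ to this vector, with the digit chosen as in \eqref{eq:first}. We obtain an index $m_i'\in\bbZ_d$ and a vector $V_i$ with $|V_i|\le\Gamma$. Along a subsequence, the first entry of $V_i$ tends to some $v_*\ne0$.

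Put $h=i-1+t$ and $z=T^{\circ(k_i-t)}(x_i)$, so that $h\to\infty$ and $z\to y_t$. By \eqref{eq:bad}, for $0\le r<d^h$,
\begin{equation}\label{eq:small}
|G_{i,t}(d^hm_i'+r)P_h(d^hm_i'+r,z)V_i|\le\Gamma^t/i.
\end{equation}
By \eqref{eq:P}, the matrix $P_h(d^hm,z)$ is lower triangular, with diagonal entries $1$ and $d^h/(T^{\circ h})'(z)$ and lower left entry
\[
\gamma_h(m)=\sum_{j<h}\frac{d^j}{(T^{\circ j})'(z)}\,g_{d^{h-j-1}m}(T^{\circ j}(z)).
\]
Iterating \eqref{eq:sren} with $n=0$ gives $\gamma_h(0)=s_0(z)+O(\Lambda^{-h})$. By \eqref{eq:hol} and Lemma~\ref{l:exp}(b),
\[
|\gamma_h(m)-\gamma_h(0)|\le C\sum_{j<h}\Lambda^{-j}\theta^{h-j}\to0
\]
uniformly in $m$. Hence $P_h(d^hm_i',z)V_i\to v_*\bp_0(y_t)$. Since $d^hm_i'\to0$ in $\bbZ_d$, \eqref{eq:comp} gives $P_h(d^hm_i'+r,z)V_i\to v_*\bp_r(y_t)$ for every fixed $r$. Now \eqref{eq:small} proves \eqref{eq:ker}.

\emph{Step 3: reduction to an endpoint.} By \eqref{eq:ker} and continuity, $G_t(m)$ has rank one for every $m$. If $G,G'$ have rank one and $v'$ is a unit vector in $\ker G'$, then
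\[
\|G\|\sin\angle(\ker G,\ker G')=|Gv'|\le\|G-G'\|.
\]
So all the points $y_t$, $t\in\cT$, satisfy the hypothesis of Lemma~\ref{l:gap} with the same $H$. Thus $T^{\circ j}(y_t)\in\{\alpha,\beta\}$ with a fixed $j$ and arbitrarily large $t$. It follows that $y_t\in\{\alpha,\beta\}$ for all $t\ge0$. Consequently all $y_t$ equal one fixed point $y$, where $y=\beta$, or $y=\alpha$ and $d$ is odd.

\emph{Step 4: positivity.} By \eqref{eq:sb} and Lemma~\ref{l:gap}(i), $\delta\le|s_r(y)|\le|I|$ for all $r\in\bbZ_+$. These slopes are positive if $y=\beta$ and negative if $y=\alpha$. Since $\bbZ_+$ is dense in $\bbZ_d$, a unit vector $v\in\ker G_0(m_0)$ has a finite nonzero slope of the same sign.

The matrix $(\beta-B_n)^{-1}$ has positive entries, so by \eqref{eq:int} every $P(n,\beta)$ has nonnegative entries. For $y=\alpha$ and odd $d$, the substitution $u_n\mapsto(-1)^nu_n$ shows that the same holds for $P(n,\alpha)$, up to an overall sign and conjugation by $\operatorname{diag}(1,-1)$. Hence $R_t=P_t(m_t,y)$ satisfies
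\begin{equation}\label{eq:pos}
|R_tv|\ge c\|R_t\|\qquad(t\ge0).
\end{equation}

For $t\in\cT$, the cocycle identity gives
\[
G_0(m_0)=c_tG_t(m_t)R_t,\qquad c_t=\lim_i\frac{\|P_{k_i-t}(n_i,x_i)\|}{\|P_{k_i}(n_i,x_i)\|}\le e^{\e t}.
\]
The bound holds because $k_i$ is an $\e$-record and $f\ge0$. Taking norms, we get $\|R_t\|\ge e^{-\e t}$. Moreover, $G_t(m_t)$ has norm one and its kernel is spanned by $R_tv$. For a unit vector $v^\perp$ orthogonal to $v$ we therefore have
\[
1=|G_0(m_0)v^\perp|=c_t\frac{|\det R_t|}{|R_tv|}.
\]
Together with \eqref{eq:pos} and \eqref{eq:det}, this yields $ce^{-\e t}\le|R_tv|\le Ce^{\e t}\Lambda^{-t}$ for all $t\in\cT$. This is impossible, since $e^{2\e}<\Lambda$.
\end{proof}

\section{Block estimate: all times}

Fix $L\ge1$. Split $P_k$ into factors of length $L$, with incomplete factors at the two ends, and average the resulting bounds over the $L$ possible offsets. This shows that
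\[
\tfrac1L\log^+\|P_L\|\qquad\text{and}\qquad\tfrac1L\log M_L
\]
are gauges. In the same way, supermultiplicativity gives
\begin{equation}\label{eq:Nsum}
\log N_k\ge\frac1L\sum_{j<k}\log N_L\circ T^{\circ j}-C(L).
\end{equation}

\subsection{A subexponential bound}

We use the semi-uniform subadditive ergodic theorem \cite{Sch,SS}, in the form given in \cite[Appendix~A]{Mo}. Let $\cF$ be a continuous map of a compact metric space, and let $\psi_k$ be continuous functions with $\psi_{k+l}\le\psi_k+\psi_l\circ\cF^k$. Then
\[
\lim_{k\to\infty}\frac1k\max\psi_k=\sup_\tau\lim_{k\to\infty}\frac1k\int\psi_k\,d\tau,
\]
where $\tau$ runs over the ergodic invariant probability measures.

\begin{lemma}\label{l:sub}
We have $\lim_{k\to\infty}\frac1k\max_\sE\log(M_k/N_k)=0$.
\end{lemma}

\begin{proof}
Apply this theorem to $\psi_k(n,x)=\log\|P_k(n,x)\|-\log N_k(x)$ on $X$. Let $\tau$ be ergodic. By Kingman's theorem, the limits
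\[
\gamma=\lim\tfrac1k\log\|P_k\|,\qquad\gamma'=\lim\tfrac1k\log N_k
\]
exist almost everywhere and in $L^1(\tau)$, and they are constant. It suffices to show that $\gamma\le\gamma'$.

By \eqref{eq:low}, $\gamma'\ge0$, so we may assume $\gamma>0$. For large $L$, the gauge $f=\frac1L\log^+\|P_L\|$ satisfies $\int f\,d\tau<\gamma+\e$. By Birkhoff's theorem, $\vp_k+\e k\to+\infty$ almost everywhere. So almost every point has infinitely many $\e$-records. Applying Lemma~\ref{l:key} at these times gives $\gamma'\ge\gamma$.
\end{proof}

\subsection{The uniform bound}

\begin{proof}[Proof of Theorem~\ref{t:block}]
By Lemma~\ref{l:sub}, there is $L$ with $M_L\le e^{\e L}N_L$ on $\sE$. We use the gauge $f=\frac1L\log M_L$, which depends only on $x$. By \eqref{eq:Nsum},
\begin{equation}\label{eq:NS}
N_k(x)\ge ce^{S_k(x)-\e k}\qquad(k\ge0,\ x\in\sE).
\end{equation}
Fix $(n,x)$ and $k$, and let $k'$ maximize $\vp_j+\e j$ over $0\le j\le k$. Then $k'$ is an $\e$-record, and
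\[
\|P_k(n,x)\|\le\|P_{k'}(n,x)\|\,e^{S_k-S_{k'}-\e(k-k')}.
\]
On the other hand, Lemma~\ref{l:key}, \eqref{eq:NS} and the boundedness of $f$ give
\begin{align*}
N_{k+l_0}(x)&\ge N_{k'+l_0}(x)\,N_{k-k'}(T^{\circ(k'+l_0)}(x))\\
&\ge c\|P_{k'}(n,x)\|\,e^{S_k-S_{k'}-\e(k-k')}.
\end{align*}
Hence $N_{k+l_0}(x)\ge c\|P_k(n,x)\|$ for all $n$. Therefore $M_{k+l_0}\le\Gamma^{l_0}M_k\le CN_{k+l_0}$. For $k<l_0$ the bound is trivial.
\end{proof}

\subsection{Proof of the Main Theorem}

Let $U_n=P_{k+2}(n,x)V$ be a real solution on a $(k+2)$-block $\mathcal B$. On a $k$-block $\mathcal B'\subset\mathcal B$ it has the form $P_k(n,x)V'$ with $|V'|\ge\Gamma^{-2}|V|$. So Theorem~\ref{t:block} gives the Harnack type inequality
\begin{equation}\label{eq:har}
\max_{\mathcal B}|U_n|\le\Gamma^2M_k(x)|V|\le C\max_{\mathcal B'}|U_n|.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{mt}]
We may assume that $u$ is real. Write $\vk=\sum_{k\ge0}\vk_kd^k$ with digits $\vk_k$, and put $U_{\vk+n}=(u_n,a_{\vk+n+1}u_{n+1})^\top$.

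In the first case $\vk$ is not a negative integer, so $\vk_{k+1}\ne d-1$ for infinitely many $k$. For such $k$, let $\mathcal B$ be the $(k+2)$-block containing $\vk$, and let $\mathcal B'$ be the last $k$-block in $\mathcal B$. Then $\mathcal B'$ consists of points $\vk+n$ with $n\ge d^k$. The transfer matrices inside $\mathcal B$ are invertible, so $U$ extends to the left to a solution on $\mathcal B$. By \eqref{eq:har},
\[
|u_0|\le C\sup_{n\ge d^k}|u_n|.
\]
Letting $k\to\infty$, we get $|u_0|\le C\limsup_{n\to+\infty}|u_n|$. Replacing $\vk$ by $\vk+n$ gives the same bound for every $u_n$, $n\ge0$.

In the second case $\vk_{k+1}\ne0$ for infinitely many $k$. We take $\mathcal B'$ to be the first $k$-block in $\mathcal B$ and extend $U$ to the right from $\vk-1$. The first entry of $U_\vk$ is $u_0$, and we conclude as before.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:main}]
(a) Every finite section of $J_\vk$ is a limit of finite sections of $J_+$. So every approximate eigenvalue of $J_\vk$ on $\ell^2$ belongs to the spectrum $\sE$ of $J_+$. In particular, $J_\vk$ has no absolutely continuous spectrum.

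If $0\ne u\in c_0(\bbZ)$ and $J_\vk u=xu$, the truncations of $u$ are approximate eigenvectors, so $x\in\sE$. For $\vk\notin\bbZ$, Theorem~\ref{mt} gives $u=0$, a contradiction. For $\vk\in\bbZ$ we may translate to $\vk=0$. Then the first part of the theorem gives $u_n=0$ for $n\ge0$. The second part, applied to the translate with phase $-1$, gives $u_n=0$ for $n\le-1$.

(b) By Theorem~\ref{mt}, an eigenvector in $c_0$ with eigenvalue in $\sE$ vanishes on a half-line. Since the off-diagonal entries are positive, it vanishes identically.
\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Proposition~\ref{p:sharp}]
(a) Let $n_k$ maximize $|\bp_n(x)|$ over $d^k\le n<2d^k$. By \eqref{eq:har}, $|\bp_n(x)|\le C|\bp_{n_k}(x)|$ for $|n-n_k|\le d^k$. Along a subsequence, $n_k\to\vk$ in $\bbZ_d$, and $p_{n_k+n}(x)/|\bp_{n_k}(x)|$ converges for each $n\in\bbZ$ to a number $u_n$. The sequence $u$ is bounded, it solves \eqref{eq:ev}, and $u_0^2+a_{\vk+1}^2u_1^2=1$.

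(b) For $T(z)=z^2-\lambda$ one has \cite{BBM}
\[
b_n=0,\qquad a_{2n}^2+a_{2n+1}^2=\lambda,\qquad a_{2n-1}a_{2n}=a_n.
\]
Also $a_{2n}\le1$. This follows by induction from $a_{4l}=a_{2l}/a_{4l-1}\le a_{2l}$ and $a_{4l+2}^2=(\lambda-a_{2l}^2)/(\lambda-a_{4l}^2)\le1$. Thus $a_{-1}^2\ge\lambda-1$. Since $x<-1$, we have $x^2=\lambda+x<\lambda-1$, so $\rho=x^2/a_{-1}^2<1$.

Let $u$ be the solution of $J_0u=xu$ with $u_{-1}=1$ and $u_n=0$ for $n\ge0$. As $T(x)=x$, the sequence $u_{2n}$ solves the same equation, and it vanishes for $n\ge0$. Hence $u_{2n}=(x/a_{-1})u_n$, and $u_{-2^k}^2=\rho^k$.

Put $t_k=a_{1-2^k}u_{1-2^k}/u_{-2^k}$. For $k\ge1$, the equation at the site $1-2^k$ gives $t_k=(a_{1-2^k}^2+t_{k-1})/x$. Since $|x|>1$, the sequence $t_k$ is bounded. Summing $xu_n^2=a_nu_{n-1}u_n+a_{n+1}u_nu_{n+1}$ with alternating signs, we get
\[
x\sum_{n=-2^k}^{-1}(-1)^nu_n^2=(x-t_k)u_{-2^k}^2=O(\rho^k).
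\]
So the sums $\Sigma_k=\sum_{n=-2^k}^{-1}u_n^2$ satisfy $\Sigma_k=2\rho\,\Sigma_{k-1}+O(\rho^k)$. Therefore $2^{-k}\Sigma_k=O(\rho^k)$, which is the claim with $\eta=-\log_2\rho$.
\end{proof}

\end{document}
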